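# On the fundamental gap of random walks in convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk in $\mathbb R^d$ is killed outside a convex set of diameter $D$, and possibly also by a convex potential. For Gaussian steps, we prove that the segment of length $D$ is the slowest case. At every time it maximizes the total variation distance between conditioned laws, and it maximizes the ratio of the two leading eigenvalues. This is the sharp discrete time fundamental gap inequality, and it contains the inequality of Andrews and Clutterbuck as a limit. For smooth log-concave steps we obtain a dimension-free bound, asymptotically within a factor 3 of the optimal one. For every symmetric log-concave step, we show that the relative gap is at least of order $D^{-2}$.

**Keywords:** fundamental gap, killed random walk, Doob transform, log-concavity, reflection coupling, nonlocal diffusion.

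**MSC2020:** primary 60J05; secondary 35P15, 45C05, 52A40, 60J65.

## 1 Introduction

Let a particle make independent Gaussian steps of covariance $\sigma^2I$ in $\mathbb R^d$, and kill it when it first lands outside a convex body $K$ of diameter $D$. Its law conditioned on survival converges at the geometric rate $\beta_2/\beta_1$, where $\beta_1>\beta_2$ are the two largest eigenvalues of the killed kernel. How close to 1 can this ratio be?

Hopf's inequality [13] bounds it by $\tanh(D^2/4\sigma^2)$, which allows a relaxation time exponential in $D^2/\sigma^2$. We show that the worst case is a segment. In particular,

$$1-\frac{\beta_2}{\beta_1}\ \ge\ \Big(\frac{3\pi^2}{2}+o(1)\Big)\frac{\sigma^2}{D^2}\qquad\text{as }\sigma/D\to0, \tag{1}$$

uniformly in $K$ and $d$.

For Brownian motion, the corresponding statement is the fundamental gap conjecture, proved by Andrews and Clutterbuck [1]. Their theorem does not give (1). A walk ignores what happens between its steps, and its spectrum is far from the Brownian one when $K$ is thinner than a step.

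Here is the general setting. A *weight* is a function $g=e^{-V}$, where $V:\mathbb R^d\to(-\infty,+\infty]$ is convex and lower semicontinuous, and $K=\{V<\infty\}$ is bounded with non-empty interior. The diameter of $g$ is that of $K$. Given a log-concave step density $J$, put

$$Tf(x)=\int J(y-x)\,g(y)f(y)\,dy .$$

We always assume that $J$ is either even, or positive and continuous. Some power of $T$ then has a positive kernel. By Perron–Frobenius theory, $T$ has a simple dominant eigenvalue $\beta_1$, with an eigenfunction $\varphi$ positive on $K$, and $\beta_1^{-n}T^n1$ converges uniformly to a positive multiple of $\varphi$. Marginals of log-concave functions are log-concave [17], so $\varphi$ is log-concave. When $J$ is even, $T$ is compact and self-adjoint on $L^2(g\,dx)$, and $\beta_2$ denotes its second largest eigenvalue.

Our first result allows the steps and weights to vary. Let $(X_j)$ start from $x$ and have independent centered Gaussian steps of covariances $\sigma_j^2I$. Let $g_j$ be weights of diameter at most $D_j$. Define

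$$\mu_n^x[f]=\frac{\mathbb E_x\big[f(X_n)\prod_{j=1}^n g_j(X_j)\big]}{\mathbb E_x\big[\prod_{j=1}^n g_j(X_j)\big]} .$$

Write $\bar\mu_n^s$ for the same law when $d=1$, the starting point is $s$, and $g_j$ is the indicator of $[-D_j/2,D_j/2]$. Set

$$\theta_n(s)=\bar\mu_n^s(\mathbb R_+)-\bar\mu_n^s(\mathbb R_-).$$

We use the normalization $\|\mu-\nu\|_{\rm tv}=\sup_A|\mu(A)-\nu(A)|$.

**Theorem 1.** *For all $n\ge1$ and $x,y\in\mathbb R^d$,*

$$\|\mu_n^x-\mu_n^y\|_{\rm tv}\ \le\ \theta_n(|x-y|/2).$$

*Moreover, $\theta_n$ is non-decreasing on $\mathbb R_+$, and $\theta_n(s)=\|\bar\mu_n^s-\bar\mu_n^{-s}\|_{\rm tv}$ for $s\ge0$.*

In the homogeneous case, the quasi-stationary law is a mixture of the $\mu_n^x$, $x\in K$. So every conditioned law started in $K$ is within $\theta_n(D/2)$ of it, in any dimension.

Let $\rho(u)$ be the ratio $\beta_2/\beta_1$ for standard Gaussian steps on a segment of length $u$.

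**Theorem 2.** *For centered Gaussian steps of covariance $\sigma^2I$ and any weight of diameter at most $D$,*

$$\frac{\beta_2}{\beta_1}\ \le\ \rho(D/\sigma).$$

*The bound is optimal for all $d$, $D$ and $\sigma$.*

The next result requires no symmetry of the steps.

**Theorem 3.** *Let $J=e^{-U}$, with $U$ of class $C^2$ and $0\le\nabla^2U\le\sigma^{-2}I$. Let the weight have diameter at most $D$. Put $a=D^2/(\pi^2\sigma^2)$ and $b=\min(a,a^2)$. Every complex eigenvalue $\beta\ne\beta_1$ of $T$ satisfies*

$$\frac{|\beta|}{\beta_1}\ \le\ \sqrt{\frac b{1+b}} .$$

For $D\gg\sigma$ this gives one third of the constant in (1). Smoothness can be dropped at the price of a dependence on the dimension.

**Theorem 4.** *Let $J$ be even and log-concave, with $J(z)\ge J(0)/e$ for $|z|\le r$. For any weight of diameter at most $D$,*

$$1-\frac{\beta_2}{\beta_1}\ \ge\ 2^{-9(d+1)}\Big(\frac r{D+2r}\Big)^2 .$$

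Every even log-concave density satisfies this hypothesis for some $r>0$. We obtain the exact constant only for Gaussian steps, and we do not claim that the dependence on $d$ in Theorem 4 is necessary. Heavy-tailed steps, studied for instance in [2], are not covered.

The use of log-concavity for the Brownian gap goes back to Singer, Wong, Yau and Yau [18]. Davis [6] and Bañuelos and Méndez-Hernández [3] obtained sharp comparisons for symmetric planar domains by discretizing time. Helffer [12] treats Gaussian transfer operators with uniformly convex potentials. For general kernels, the principal eigenvalue is studied in [10], and the ball walk without killing in [14]. We have not seen Theorem 2 stated as a conjecture, and we know of no earlier bound of order $D^{-2}$ for these killed walks that is uniform over convex sets.

Several ideas below are borrowed. The modulus of concavity and its preservation by the heat flow are due to Andrews and Clutterbuck [1]. The coupling proof of this preservation follows Gong, Li and Luo [11] and Conforti [5]. What we add is a regularization of the killing that matches the one-dimensional model exactly, and a comparison at finite horizon. Theorems 3 and 4 use the Doob transform by the leading eigenfunctions, as Diaconis and Miclo [7] do for finite chains. The variance argument for Theorem 3 resembles the analysis of the proximal sampler [4], and Theorem 4 uses the path method [8].

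Section 2 contains the proofs and Section 3 gives examples. Section 4 treats Brownian motion in moving convex sets.

## 2 Proofs

### 2.1 Proof of Theorem 1

Call $(w,\bar w)$ a *comparison pair* if the following hold:

- $w:\mathbb R^d\to\mathbb R$ and $\bar w:\mathbb R\to\mathbb R$ are concave and bounded above, with Lipschitz gradients;
- $\bar w$ is even;
- for all $x\neq y$, with $e=(x-y)/|x-y|$ and $s=|x-y|/2$,

$$\tfrac12\big(\nabla w(x)-\nabla w(y)\big)\cdot e\ \le\ \bar w'(s). \tag{2}$$

Sums of comparison pairs are comparison pairs, and $(0,0)$ is one.

Let $e^{-V}$ be a weight of diameter at most $D$. For $k>0$, set

$$V^k(x)=\min_z\Big\{V(z)+\frac k2|x-z|^2\Big\},\qquad \bar V^k(s)=\frac k2\big(|s|-D/2\big)_+^2 .$$

**Lemma 5.** *The pair $(-V^k,-\bar V^k)$ is a comparison pair. As $k\to\infty$, $e^{-V^k}$ decreases to $e^{-V}$ and $e^{-\bar V^k}$ decreases to the indicator of $[-D/2,D/2]$.*

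**Proof.** We use the standard properties of the Moreau envelope. The function $V^k$ is convex, is at least $\inf V$, and increases to $V$. The minimizer $p(x)$ lies in $K$ and is a 1-Lipschitz function of $x$. Finally $\nabla V^k(x)=k(x-p(x))$.

Hence $|p(x)-p(y)|\le\min(2s,D)$, and

$$\tfrac12\big(\nabla V^k(x)-\nabla V^k(y)\big)\cdot e\ \ge\ \frac k2\big(2s-\min(2s,D)\big)=(\bar V^k)'(s). \qquad\blacksquare$$

We next recall the reflection coupling [15]. Let $v(t,x)$ be a drift of linear growth, Lipschitz in $x$ uniformly in $t$. Let $B$ be a standard Brownian motion. Starting from $x\ne y$, solve

$$dX=v(t,X)\,dt+dB,\qquad dY=v(t,Y)\,dt+(I-2ee^{\mathsf T})\,dB,\qquad e=\frac{X-Y}{|X-Y|},$$

until the meeting time $\tau$, and put $Y=X$ afterwards. Both processes are diffusions with drift $v$. Write

$$S=\tfrac12|X-Y|,\qquad \delta v=v(t,X)-v(t,Y),\qquad \Psi=\tfrac12\,\delta v\cdot e .$$

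The noise in $X-Y$ is parallel to $e$. So before $\tau$, Itô's formula gives

$$dS=\Psi\,dt+dW,\qquad de=\frac{\delta v_\perp}{2S}\,dt. \tag{3}$$

Here $dW=e\cdot dB$ defines a real Brownian motion, which we continue after $\tau$, and $\delta v_\perp$ is the component of $\delta v$ orthogonal to $e$.

Let $Q_t$ be the semigroup of standard Brownian motion, in any dimension.

**Lemma 6.** *If $(w,\bar w)$ is a comparison pair, then so is $(w_t,\bar w_t)=(\log Q_te^w,\log Q_te^{\bar w})$ for every $t>0$. The Lipschitz constants of the gradients do not increase.*

**Proof.** Let $L$ bound the two Lipschitz constants. For $t>0$, the function $w_t$ is smooth and bounded above, and it is concave by [17].

For each $z$, the function $x\mapsto w(x+z)+L|x|^2/2$ is convex. Averages of log-convex functions are log-convex, so $-LI\le\nabla^2w_t\le0$. As $t\downarrow0$, $w_t\to w$ pointwise, and concavity gives $\nabla w_t\to\nabla w$ locally uniformly. The same statements hold for $\bar w_t$, which is even.

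It remains to prove (2) at a fixed time $h>0$. Set

$$v(t,\cdot)=\nabla w_{h-t},\qquad \bar v(t,\cdot)=\bar w'_{h-t}.$$

Differentiating the equation $\partial_tw_t=\frac12\Delta w_t+\frac12|\nabla w_t|^2$ gives

$$\partial_tv+\tfrac12\Delta v+(v\cdot\nabla)v=0,\qquad \partial_t\bar v+\tfrac12\bar v''+\bar v\,\bar v'=0 .$$

Run the reflection coupling with drift $v$. By the first equation, $v(t,X_t)$ and $v(t,Y_t)$ have no drift. Since $e$ has finite variation, (3) gives

$$d\Psi=\frac{|\delta v_\perp|^2}{4S}\,dt+dM .$$

By the second equation,

$$d\,\bar v(t,S)=\bar v'(t,S)\big(\Psi-\bar v(t,S)\big)\,dt+d\bar M .$$

The martingales $M$ and $\bar M$ are stochastic integrals with bounded integrands. Put

$$Z_t=\Psi_t-\bar v(t,S_t),\qquad A_t=\exp\int_0^t\bar v'(u,S_u)\,du\ \in(0,1].$$

Then $AZ$ is the sum of a martingale and a non-decreasing process. Let $\zeta_\epsilon$ be the minimum of $h-\epsilon$ and the first time $S\le\epsilon$. Optional stopping gives

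$$Z_0\le\mathbb E[A_{\zeta_\epsilon}Z_{\zeta_\epsilon}].$$

We have $|Z|\le2LS$. Concavity gives $\Psi\le0$, so $S_t\le S_0+W_t$, and the variables $Z_{\zeta_\epsilon}$ have an integrable bound.

Let $\epsilon\to0$. If $\tau\le h$, then $Z_{\zeta_\epsilon}\to0$. If $\tau>h$, then $Z_{\zeta_\epsilon}\to Z_h$, which is non-positive by (2) for $(w,\bar w)$. Therefore $Z_0\le0$, which is (2) for $(w_h,\bar w_h)$. $\blacksquare$

We now prove the theorem. Put $t_0=0$ and $t_j=\sigma_1^2+\dots+\sigma_j^2$, and realize the walk as a Brownian motion observed at the times $t_j$. First replace each $g_j=e^{-V_j}$ by $e^{-V_j^k}$, and each one-dimensional indicator by $e^{-\bar V_j^k}$.

Define backwards in time

$$w(t_n,\cdot)=0,\qquad w(t,\cdot)=\log Q_{t_j-t}\exp\big(w(t_j,\cdot)-V_j^k\big)\quad\text{for }t_{j-1}\le t<t_j,$$

and define $\bar w$ in the same way. By Lemmas 5 and 6, $(w(t,\cdot),\bar w(t,\cdot))$ is a comparison pair for every $t$. The gradients are Lipschitz uniformly in $t$.

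For Brownian motion started at $x$, the process

$$N_t=\exp\Big(w(t,B_t)-\sum_{1\le j\le n,\ t_j\le t}V_j^k(B_{t_j})\Big)$$

is a bounded continuous martingale, with $dN=N\,\nabla w\cdot dB$. By Girsanov's theorem, $\mu_n^x$ is the law at time $t_n$ of the diffusion with drift $v=\nabla w$ started at $x$. Likewise, $\bar\mu_n^s$ is the law at time $t_n$ of the solution of

$$d\bar S=\bar v(t,\bar S)\,dt+dW,\qquad \bar S_0=s,\qquad\text{where }\bar v=\partial_s\bar w .$$

Couple the diffusions from $x$ and $y$ by reflection. Take $s=|x-y|/2$, and drive $\bar S$ by the Brownian motion $W$ of (3).

By (2), $\Psi\le\bar v(t,S)$. Since $\bar v(t,\cdot)$ is non-increasing, $S-\bar S$ has a non-positive derivative whenever it is positive. Hence $S\le\bar S$ until $\tau$, and

$$\|\mu_n^x-\mu_n^y\|_{\rm tv}\ \le\ \mathbb P[\tau>t_n]\ \le\ \mathbb P\big[\bar S>0\text{ on }[0,t_n]\big].$$

The drift $\bar v$ is odd, so after reaching $0$ the process $\bar S$ has a symmetric law. The last probability therefore equals $\mathbb E[\operatorname{sign}\bar S_{t_n}]=\theta_n(s)$. It is non-decreasing in $s$, because solutions driven by the same $W$ stay ordered.

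Now let $k\to\infty$. The products of weights converge boundedly, and the limits have positive expectation. So all the conditioned laws converge in total variation, and both the inequality and the monotonicity pass to the limit.

Finally, $\theta_n(s)=\bar\mu_n^s(\mathbb R_+)-\bar\mu_n^{-s}(\mathbb R_+)\le\|\bar\mu_n^s-\bar\mu_n^{-s}\|_{\rm tv}$. The reverse inequality is the case $d=1$ of what we have proved. $\blacksquare$

### 2.2 Proof of Theorem 2

The Gaussian kernel is strictly positive definite, so $\beta_2>0$. Let $f$ be a corresponding eigenfunction; it is bounded and continuous. Choose $x,y\in K$ at which $f/\varphi$ takes different values.

We have $\mu_n^x[f]=\beta_2^nf(x)/T^n1(x)$. Since $T^n1\sim c\beta_1^n\varphi$ with $c>0$,

$$\mu_n^x[f]-\mu_n^y[f]\ \sim\ \frac1c\Big(\frac{f(x)}{\varphi(x)}-\frac{f(y)}{\varphi(y)}\Big)\Big(\frac{\beta_2}{\beta_1}\Big)^n .$$

By Theorem 1, the left side is at most $2\|f\|_\infty\theta_n(D/2)$ in absolute value.

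Let $\bar T$ be the operator of the segment $[-D/2,D/2]$. Then

$$\theta_n=\frac{\bar T^n\operatorname{sign}}{\bar T^n1}.$$

The leading eigenfunction of $\bar T$ is even, hence orthogonal to the sign function. So $\theta_n(D/2)=O(\rho(D/\sigma)^n)$, and the inequality follows. Optimality is shown in Section 3.1. $\blacksquare$

### 2.3 Proof of Theorem 3

We use the weighted Payne–Weinberger inequality [16, 9]. If $\eta$ is a probability measure with a log-concave density on a convex set of diameter at most $D$, then for every $C^1$ function $f$,

$$\operatorname{Var}_\eta f\ \le\ \frac{D^2}{\pi^2}\int|\nabla f|^2\,d\eta . \tag{4}$$

Consider the Doob transform

$$P(x,dy)=\frac{J(y-x)\,g(y)\,\varphi(y)}{\beta_1\varphi(x)}\,dy .$$

Let $\varphi^*$ be the leading eigenfunction for the reversed step $J(-\,\cdot)$. The probability measure $\eta$ with density proportional to $\varphi^*g\varphi$ is invariant for $P$. Both $\eta$ and the measures $P(x,\cdot)$ are log-concave and carried by $K$.

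Fix $x$ and a unit vector $e$. Let $Y$ have law $P(x,\cdot)$, and put $G=\partial_eU(Y-x)$. Differentiating $\beta_1\varphi=T\varphi$ twice gives

$$\partial_e^2\log\varphi(x)=\operatorname{Var}G-\mathbb E\,\partial_e^2U(Y-x).$$

The left side is non-positive, so $\operatorname{Var}G\le\sigma^{-2}$. Also, $G$ is a $\sigma^{-2}$-Lipschitz function of $Y$, so (4) gives $\operatorname{Var}G\le a\sigma^{-2}$.

For bounded $f$, we have $\partial_ePf(x)=\operatorname{Cov}(f(Y),G)$. By the Cauchy–Schwarz inequality,

$$|\nabla Pf(x)|^2\ \le\ \sigma^{-2}\min(1,a)\operatorname{Var}_{P(x,\cdot)}f .$$

Apply (4) to $Pf$ and use the invariance of $\eta$:

$$\operatorname{Var}_\eta Pf\ \le\ b\int\operatorname{Var}_{P(x,\cdot)}f\ \eta(dx)=b\,\big(\operatorname{Var}_\eta f-\operatorname{Var}_\eta Pf\big).$$

Thus $P$ has norm at most $\sqrt{b/(1+b)}$ on the centered functions of $L^2(\eta)$, real or complex. If $Tf=\beta f$ with $\beta\neq\beta_1$, then $f/\varphi$ is a centered eigenfunction of $P$ with eigenvalue $\beta/\beta_1$. $\blacksquare$

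### 2.4 Proof of Theorem 4

Let $\psi$ be the multiple of $g\varphi$ with supremum 1, and let $j=J/J(0)$. Both are log-concave and at most 1. Define on $\mathbb R^{2d}$

$$F(x,y)=\psi(x)\psi(y)\,j(x-y),\qquad H(x,y)=\psi(x)\psi(y)\,j(2(x-y)),\qquad Z=\int F .$$

The function $H$ is log-concave, with $H\le F$ and $\sup H=1$. Log-concavity gives $H(p_0+(p-p_0)/4)\ge H(p)^{1/4}H(p_0)^{3/4}$. Integrating in $p$ and letting $H(p_0)\to1$, we get

$$\int H^{1/4}\ \le\ 16^d\int H\ \le\ 16^dZ . \tag{5}$$

The Doob transform is now reversible, and two consecutive positions $(X,Y)$ of its stationary chain have density $F/Z$. Hence

$$1-\frac{\beta_2}{\beta_1}=\inf_f\frac{\mathcal E(f)}{\operatorname{Var}f(X)},\qquad \mathcal E(f)=\tfrac12\,\mathbb E\big(f(X)-f(Y)\big)^2 . \tag{6}$$

We first shorten the step, to leave room for perturbing it. Let $A$ be the point of $\{X,Y\}$ where $\psi$ is larger, with $A=X$ in case of a tie. Let $M=(X+Y)/2$. By log-concavity, $\psi(M)$ is at least the value of $\psi$ at the other point. Changing variables shows that $(A,M)$ has a density at most $2^{d+1}H/Z$.

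Take an independent copy $(X',Y',A',M')$, and set

$$A_t=(1-t)A+tA',\qquad M_t=(1-t)M+tM',\qquad N=\max\big(4,\lceil2D/r\rceil\big).$$

**Lemma 7.** *If $t,u\in[0,1]$ and $|t-u|\le1/N$, then $(A_u,M_t)$ has a density at most $7\cdot512^dF/Z$.*

**Proof.** By exchanging the two copies we may assume $t\le1/2$, so that $u\le3/4$. Put $z=A-M$, $z'=A'-M'$ and $z_t=(1-t)z+tz'$. Then

$$A_u-M_t=z_t+\xi,\qquad \xi=(u-t)(A'-A),\qquad |\xi|\le D/N\le r/2 .$$

Since $j$ is log-concave and at most 1,

$$j(z_t+\xi)\ \ge\ \sqrt{j(2z_t)\,j(2\xi)}\ \ge\ e^{-1/2}\,j(2z)^{1-t}\,j(2z')^t .$$

We also have $\psi(A_u)\ge\psi(A)^{1-u}\psi(A')^u$ and $\psi(M_t)\ge\psi(M)^{1-t}\psi(M')^t$. All the factors are at most 1, and $1-t$ and $1-u$ are at least $1/4$. Therefore

$$H(A,M)\,H(A',M')\ \le\ \sqrt e\;F(A_u,M_t)\,H(A',M')^{1/4}.$$

For fixed $(A',M')$, the map $(A,M)\mapsto(A_u,M_t)$ has Jacobian $(1-u)^d(1-t)^d\ge8^{-d}$. Integrating over $(A',M')$ and using (5), we bound the density by

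$$\Big(\frac{2^{d+1}}Z\Big)^2\,8^d\,\sqrt e\;16^dZ\,F\ \le\ 7\cdot512^d\,\frac FZ . \qquad\blacksquare$$

Join $A$ to $A'$ by the path

$$A_0,\ M_0,\ A_{1/N},\ M_{1/N},\ \dots,\ M_{1-1/N},\ A_1 .$$

It has $2N$ edges, and Lemma 7 applies to each of them. The Cauchy–Schwarz inequality gives

$$\mathbb E\big(f(A)-f(A')\big)^2\ \le\ (2N)^2\cdot7\cdot512^d\cdot2\,\mathcal E(f).$$

Since $A\in\{X,Y\}$, we also have $\mathbb E(f(X)-f(A))^2\le2\mathcal E(f)$, and the same holds for the copy. Hence

$$\operatorname{Var}f(X)=\tfrac12\,\mathbb E\big(f(X)-f(X')\big)^2\ \le\ \big(6+84N^2512^d\big)\mathcal E(f)\ \le\ 85N^2\,512^d\,\mathcal E(f).$$

As $N\le2(D+2r)/r$ and $4\cdot85\le512$, the theorem follows from (6). $\blacksquare$

## 3 Examples

### 3.1 A thin box

Take Gaussian steps and $K=[-\ell/2,\ell/2]\times[-\epsilon,\epsilon]^{d-1}$, with $\ell^2+4(d-1)\epsilon^2=D^2$. The operator $T$ is a tensor product, so $\beta_2/\beta_1\ge\rho(\ell/\sigma)$.

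The one-dimensional operator depends continuously on $\ell$ in Hilbert–Schmidt norm. So $\rho(\ell/\sigma)\to\rho(D/\sigma)$ as $\epsilon\to0$, and Theorem 2 is optimal. Projecting on the first coordinate shows in the same way that Theorem 1 is optimal in every dimension.

### 3.2 The segment

For standard Gaussian steps on a segment of length $u\to\infty$, the $k$-th eigenvalue is $1-k^2\pi^2/(2u^2)+o(u^{-2})$ for fixed $k$; see Widom [19]. Hence

$$\rho(u)=1-\frac{3\pi^2}{2u^2}+o(u^{-2}),$$

and (1) follows from Theorem 2.

As $u\to0$, expanding the kernel $e^{-x^2/2}e^{xy}e^{-y^2/2}$ gives $\rho(u)\sim u^2/12$. Theorem 3 gives $u^2/\pi^2$, so it has the right order in both regimes.

### 3.3 Steps with a drift and exponential tails

Let $J(z)$ be proportional to $\exp(-\sqrt{1+|z|^2}+c\cdot z)$, with $|c|<1$. Theorem 3 applies with $\sigma=1$. For any $c$, any dimension and any convex body of diameter $D$, it gives

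$$\frac{|\beta|}{\beta_1}\le\Big(1+\frac{\pi^2}{D^2}\Big)^{-1/2}.$$

### 3.4 The ball walk

Let $J$ be uniform on a ball of radius $r$, and let $g=\mathbf 1_K$. The numbers $1-\beta_k$ are the Dirichlet eigenvalues of the nonlocal operator $f\mapsto f-J*f$. Theorem 4 gives $1-\beta_2/\beta_1\ge c_d\,r^2/D^2$ for every convex body of diameter $D\ge r$.

This order cannot be improved. Indeed, $\langle f,f-J*f\rangle\le\frac12r^2\|\nabla f\|_2^2$. By the min–max principle, $1-\beta_2\le C_d\,r^2/D^2$ when $K$ is a ball of diameter $D$, and $\beta_1\le1$.

## 4 Some continuous time models

Theorem 1 does not require the convex set to stay fixed. Let $(K_t)_{0\le t\le h}$ be convex bodies of diameter at most $D$, depending continuously on $t$ in the Hausdorff metric. Let $V(t,x)$ be continuous, and convex in $x$. For Brownian motion started at $x$, let $\mu_h^x$ be the law of $B_h$ under the measure with density proportional to

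$$\exp\Big(-\int_0^hV(t,B_t)\,dt\Big)\ \mathbf 1\{B_t\in K_t\text{ for all }t\le h\}.$$

**Theorem 8.** *For all $x,y$ in the interior of $K_0$,*

$$\|\mu_h^x-\mu_h^y\|_{\rm tv}\ \le\ 2\exp\Big(-\frac{3\pi^2h}{2D^2}\Big).$$

*Neither the rate nor the factor 2 can be improved.*

**Proof.** Apply Theorem 1 at the times $t_j=jh/2^m$, with

$$g_j=\mathbf 1_{K_{t_j}}\exp\big(-2^{-m}hV(t_j,\cdot)\big).$$

As $m\to\infty$, the products of weights converge boundedly to the density above. Its expectation is positive, because some continuous path from $x$ stays in the interior of the sets $K_t$. So the conditioned laws converge in total variation, and the distance is at most $\theta(s)$, where $s=|x-y|/2<D/2$. By the reflection principle,

$$\theta(s)=\frac{\mathbb P_s\big[0<B_t<D/2\text{ for }t\le h\big]}{\mathbb P_s\big[|B_t|<D/2\text{ for }t\le h\big]} .$$

The function $\theta$ is non-decreasing, being a limit of non-decreasing functions.

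Start Brownian motion at distance $\epsilon$ from an endpoint of an interval of length $\ell$. As $\epsilon\to0$, its survival probability up to time $h$ is asymptotic to

$$\frac{4\epsilon}{\ell}\sum_{k\text{ odd}}e^{-k^2\pi^2h/(2\ell^2)} .$$

With $q=\exp(-\pi^2h/(2D^2))$, we deduce

$$\theta(s)\ \le\ \lim_{s'\uparrow D/2}\theta(s')=2\,\frac{\sum_{k\text{ odd}}q^{4k^2}}{\sum_{k\text{ odd}}q^{k^2}}\ \le\ 2q^3 .$$

The middle expression is asymptotic to $2q^3$ as $h\to\infty$. Thin boxes, started near their two ends, show that the bound is optimal. $\blacksquare$

When $K$ and $V$ do not depend on time, the argument of Section 2.2 turns Theorem 8 into $\lambda_2-\lambda_1\ge3\pi^2/(2D^2)$ for the Dirichlet operator $-\frac12\Delta+V$. This is the inequality of [1]. Theorem 8 shows that the same rate holds at all times, with a prefactor independent of the dimension, however the convex set moves.

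## References

[1] B. Andrews and J. Clutterbuck. Proof of the fundamental gap conjecture. *J. Amer. Math. Soc.* 24, 2011.

[2] R. Bañuelos and T. Kulczycki. Eigenvalue gaps for the Cauchy process and a Poincaré inequality. *J. Funct. Anal.* 234, 2006.

[3] R. Bañuelos and P. J. Méndez-Hernández. Sharp inequalities for heat kernels of Schrödinger operators and applications to spectral gaps. *J. Funct. Anal.* 176, 2000.

[4] Y. Chen, S. Chewi, A. Salim and A. Wibisono. Improved analysis for a proximal algorithm for sampling. *Conference on Learning Theory*, 2022.

[5] G. Conforti. Weak semiconvexity estimates for Schrödinger potentials and logarithmic Sobolev inequality for Schrödinger bridges. *Probab. Theory Related Fields* 189, 2024.

[6] B. Davis. On the spectral gap for fixed membranes. *Ark. Mat.* 39, 2001.

[7] P. Diaconis and L. Miclo. On quantitative convergence to quasi-stationarity. *Ann. Fac. Sci. Toulouse Math.* 24, 2015.

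[8] P. Diaconis and D. Stroock. Geometric bounds for eigenvalues of Markov chains. *Ann. Appl. Probab.* 1, 1991.

[9] V. Ferone, C. Nitsch and C. Trombetti. A remark on optimal weighted Poincaré inequalities for convex domains. *Rend. Lincei Mat. Appl.* 23, 2012.

[10] J. García-Melián and J. D. Rossi. On the principal eigenvalue of some nonlocal diffusion problems. *J. Differential Equations* 246, 2009.

[11] F. Gong, H. Li and D. Luo. A probabilistic proof of the fundamental gap conjecture via the coupling by reflection. *Potential Anal.* 44, 2016.

[12] B. Helffer. *Semiclassical Analysis, Witten Laplacians, and Statistical Mechanics.* World Scientific, 2002.

[13] E. Hopf. An inequality for positive linear integral operators. *J. Math. Mech.* 12, 1963.

[14] R. Kannan, L. Lovász and M. Simonovits. Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. *Random Structures Algorithms* 11, 1997.

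[15] T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. *Ann. Probab.* 14, 1986.

[16] L. E. Payne and H. F. Weinberger. An optimal Poincaré inequality for convex domains. *Arch. Rational Mech. Anal.* 5, 1960.

[17] A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 1973.

[18] I. M. Singer, B. Wong, S.-T. Yau and S. S.-T. Yau. An estimate of the gap of the first two eigenvalues in the Schrödinger operator. *Ann. Scuola Norm. Sup. Pisa* 12, 1985.

[19] H. Widom. Extreme eigenvalues of translation kernels. *Trans. Amer. Math. Soc.* 100, 1961.
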